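\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumerate}

\newcommand{\nca}{\operatorname{nca}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\Large Tighter bounds for nearest common ancestor labeling schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
An NCA labeling scheme gives distinct binary strings to the nodes of a rooted tree in such a way that the strings of two nodes determine the string of their nearest common ancestor.

We prove that, for trees with $n$ nodes, labels of size $1.255\log n-O(1)$ are necessary and labels of size $2.256\log n+O(1)$ are sufficient.\footnote{Logarithms are binary throughout.} For binary trees we prove a lower bound of $1.19\log n-O(1)$.

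The previous lower bound was $1.008\log n-O(1)$, due to Alstrup, Halvorsen and Larsen (SODA'14), and it did not cover binary trees. Their upper bound of $2.772\log n$ was reduced to $2.318\log n$ by Gawrychowski, Kuhn, {\L}opusza\'nski, Panagiotou and Su (SODA'18), who embed every tree in one universal tree. Our scheme gets its saving from a decoder that is not the NCA function of any tree.
\end{abstract}

\section{Introduction}

In a \emph{nearest common ancestor (NCA) labeling scheme}, each node of a rooted tree stores a short binary string, its \emph{label}. A query supplies the labels of two nodes and must be answered with the label of their NCA, without access to the tree. Alstrup, Gavoille, Kaplan and Rauhe~\cite{AGKR} showed that $O(\log n)$ bits per label are enough for trees with $n$ nodes. The problem since then has been to find the constant in front of $\log n$.

Alstrup, Halvorsen and Larsen~\cite{AHL} placed this constant between $1.008$ and $2.772$. Gawrychowski and {\L}opusza\'nski~\cite{GL} and, independently, Kuhn, Panagiotou and Su~\cite{KPS} lowered the upper bound to $2.318$; see also their joint paper~\cite{GKLPS}. To our knowledge, $1.008$ and $2.318$ have remained the best bounds.

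We improve both. Every NCA labeling scheme needs labels of size $1.255\log n-O(1)$ (Theorem~\ref{thm:lower}), and there is a scheme with labels of size at most $2.256\log n+12$ (Theorem~\ref{thm:upper}). Since $\log n$ bits are needed just to make the labels distinct, the lower bound multiplies the known overhead by more than $30$.

We also prove a lower bound of $1.19\log n-O(1)$ for binary trees (Theorem~\ref{thm:binary}). The hard instances in~\cite{AHL} rely on nodes with three children, and we know of no earlier bound of the form $(1+\Omega(1))\log n$ for binary trees. Ancestor queries can be answered with labels of size $\log n+O(\log\log n)$~\cite{FK}, so the two problems have different leading constants already for binary trees. The best upper bound for NCA labels in binary trees is $1.894\log n$~\cite{GKLPS}.

We do not determine the optimal constant for either family.

\subsection{Variations and related work.}
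A \emph{universal tree} is a rooted tree in which every tree with $n$ nodes can be embedded with NCAs preserved. Numbering its nodes gives a labeling scheme, and the earlier schemes can all be described in this way~\cite{GL}. A universal tree must have $\Omega(n^{2.174})$ nodes~\cite{GL}, but this says nothing about general schemes, whose decoders need to be consistent only on labels that occur together. Our lower bounds hold for general schemes, and our upper bound makes use of their extra freedom. It is still above $2.174\log n$, so we do not settle whether general schemes beat the best universal trees, a question raised in~\cite{KPS}. For distance labeling they do~\cite{FGNW}.

If the query must return an identifier that was fixed in advance, and not a label chosen by the scheme, then the optimal label size is $\Theta(\log^2 n)$~\cite{Peleg}. Some schemes also guarantee constant query time~\cite{AHL,GL}. We are concerned only with label size: our encoder and decoder are explicit, but we make no claim about their running times.

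\section{Preliminaries}
All trees are rooted. A node counts as a descendant of itself, and $\size(v)$ is the number of descendants of $v$. The deepest node that has both $v$ and $w$ as descendants is denoted $\nca(v,w)$. A tree is \emph{binary} if no node has more than two children. The empty word is denoted $\varepsilon$, and concatenation is written as juxtaposition.

An \emph{NCA labeling scheme} for a family of trees has two parts. The \emph{encoder} receives a tree from the family and gives its nodes pairwise distinct binary strings $l(v)$. The \emph{decoder} receives only $l(v)$ and $l(w)$, for two nodes of the same tree, and returns $l(\nca(v,w))$. The \emph{worst-case label size} is the greatest length of a label in a tree with $n$ nodes. Our lower bounds hold even if the decoder knows $n$, while the decoder in our upper bound does not need to know it.

\section{Lower bound}
We start from the observation of~\cite{AHL} that two trees can share many labels only if they contain a large common subtree. As in that paper, the trees are built level by level from a word. Our levels are stars and combs of many different sizes; levels shaped like combs were used for universal trees in~\cite{GL}. Where~\cite{AHL} selects words that are pairwise far apart, we keep all words, give them weights, and bound the weighted sum of all overlaps by a linear recursion. The Cauchy--Schwarz inequality then bounds the number of labels.

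\subsection{Agreements and layered trees.}
An \emph{agreement} between trees $T$ and $T'$ is a bijection $p\mapsto p'$ from a set $S$ of leaves of $T$ to a set $S'$ of leaves of $T'$ such that, for all $p,q,r\in S$,
\[
r \text{ is a descendant of } \nca(p,q) \iff r' \text{ is a descendant of } \nca(p',q').
\]
Let $f(T,T')$ be the largest value of $|S|$ in an agreement. This is an unlabeled version of the maximum agreement subtree from phylogenetics~\cite{FG}. The function $f$ is symmetric, and a restriction of an agreement is an agreement.

If $|S|\geq 2$, the \emph{top} of $S$ is the NCA of all its members. The children of the top divide $S$ into at least two nonempty \emph{parts}. Two leaves $p,q\in S$ lie in different parts exactly when every member of $S$ is a descendant of $\nca(p,q)$. An agreement therefore maps the parts of $S$ onto the parts of $S'$.

\begin{lemma}\label{lem:common}
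In any NCA labeling scheme, at most $f(T,T')$ labels occur both on a leaf of $T$ and on a leaf of $T'$.
\end{lemma}
\begin{proof}
A node $r$ is a descendant of $\nca(p,q)$ exactly when $\nca(r,\nca(p,q))$ and $\nca(p,q)$ have the same label. The decoder can test this from the labels of $p$, $q$ and $r$. Pairing leaves with equal labels thus gives an agreement.
\end{proof}

The \emph{star} $s_d$ is a root with $d$ leaves as children. The \emph{comb} $c_d$ is a root whose two subtrees are a leaf and $c_{d-1}$, where $c_1$ is a single node. A \emph{gadget} is a star or a comb with $d\geq 2$ leaves. We write $b$ for the gadget $s_2=c_2$ and call all other gadgets \emph{large}. Two large gadgets are of the same \emph{kind} if both are stars or both are combs.

A word $x$ of gadgets defines a \emph{layered tree} $T_x$: the tree $T_\varepsilon$ is a single node, and $T_{gx}$ is obtained from $g$ by replacing every leaf with a copy of $T_x$. Let $\|x\|$ be the number of leaves of $T_x$. Then $\|xy\|=\|x\|\,\|y\|$, and $T_x$ has fewer than $2\|x\|$ nodes. We abbreviate $f(T_x,T_y)$ to $f(x,y)$. For large gadgets $g,h$, put
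\[
m(g,h)=\begin{cases}\min(\|g\|,\|h\|)-2,&\text{if $g$ and $h$ are of the same kind,}\\ 0,&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:rec}
For all words $x,y$ and all large gadgets $g,h$,
\begin{align}
f(bx,by)&\leq 2f(x,y),\label{eq:bb}\\
f(bx,hy)&\leq f(x,y)+f(x,hy),\label{eq:bh}\\
f(gx,hy)&\leq m(g,h)f(x,y)+f(x,hy)+f(gx,y).\label{eq:gh}
\end{align}
\end{lemma}
\begin{proof}
The leaves of $T_{gx}$ are divided among $\|g\|$ copies of $T_x$. Hence, for every gadget $g$,
\begin{equation}\label{eq:trivial}
f(x,y)\leq f(gx,y)\leq \|g\|\,f(x,y).
\end{equation}
In each of the following three situations we consider an agreement $S\to S'$, and we may assume that $|S|\geq 2$.

\emph{Two stars.} For $d,e\geq 2$ we claim that
\begin{equation}\label{eq:stars}
f(s_dx,s_ey)\leq\max\{f(x,s_ey),\ d\,f(x,y)\}.
\end{equation}
If $S$ lies in one copy of $T_x$, then $|S|\leq f(x,s_ey)$. If $S'$ lies in one copy of $T_y$, then $|S|\leq d\,f(x,y)$ by~\eqref{eq:trivial}. Otherwise both tops are roots. There are then at most $d$ parts, each of which lies in a copy of $T_x$ and is mapped into a copy of $T_y$. This proves~\eqref{eq:stars}. The case $d=e=2$ together with~\eqref{eq:trivial} gives~\eqref{eq:bb}.

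\emph{A comb and any gadget $h$.} We show by induction on $d$ that
\begin{equation}\label{eq:comb}
f(c_dx,hy)\leq (d-1)f(x,y)+f(x,hy),
\end{equation}
where $c_1x$ means $x$. The case $d=1$ is trivial, so let $d\geq 2$. If the top of $S$ is not the root, then $|S|\leq f(c_{d-1}x,hy)$, and we are done by induction. Otherwise $S$ has a part $S_1$ in $T_x$ and a part $S_2$ in $T_{c_{d-1}x}$. Among any two siblings in $T_{hy}$, at least one has all its descendants in one copy of $T_y$. So one of the two parts is mapped into a copy of $T_y$. If this holds for $S_1$, then $|S|\leq f(x,y)+f(c_{d-1}x,hy)$, and we are done by induction. If it holds for $S_2$, then $|S_2|\leq (d-1)f(x,y)$ by~\eqref{eq:trivial}, while $|S_1|\leq f(x,hy)$. This proves~\eqref{eq:comb}, and the case $d=2$ is~\eqref{eq:bh}.

Now let $g$ and $h$ be of the same kind, and assume by symmetry that $d=\|g\|\leq\|h\|$. By~\eqref{eq:stars} or~\eqref{eq:comb}, $f(gx,hy)\leq (d-1)f(x,y)+f(x,hy)$. Since $f(x,y)\leq f(gx,y)$, this implies~\eqref{eq:gh}.

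\emph{A star $g$ and a comb $h$.} If $S$ lies in one copy of $T_x$, then $|S|\leq f(x,hy)$. If $S'$ lies in one copy of $T_y$, then $|S|\leq f(gx,y)$. Otherwise the top of $S$ is the root and the top of $S'$ is an internal node of the comb $h$. There are then exactly two parts, each lies in a copy of $T_x$, and one of them is mapped into a copy of $T_y$. Thus $|S|\leq f(x,y)+f(x,hy)$. In every case~\eqref{eq:gh} holds.
\end{proof}

\subsection{Weighted families of layered trees.}
A \emph{weighting} gives each gadget $g$ a weight $\mu(g)\geq 0$. It is \emph{finite} if only finitely many weights are positive. The weight $\mu(x)$ of a word is the product of the weights of its gadgets. Define
\[
u=\mu(b),\qquad V=\sum_{g\text{ large}}\mu(g),\qquad M=\sum_{g,h\text{ large}}\mu(g)\mu(h)\,m(g,h).
\]
We call the weighting \emph{admissible} if $u+2V<1$ and
\[
\theta:=2u^2+uV+(1+u)\,\frac{uV+M}{1-u-2V}<1.
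\]
Decreasing weights preserves admissibility.

\begin{lemma}\label{lem:finite}
For a finite admissible weighting, the sum $Z=\sum_{x,y}\mu(x)\mu(y)f(x,y)$ over all pairs of words is finite.
\end{lemma}
\begin{proof}
Let $Z_k$ be the sum restricted to pairs of total length at most $k$. It has finitely many nonzero terms. Let $Q_k$ be the part of $Z_k$ in which the second word begins with a large gadget. By symmetry, $Q_k$ is also the part in which the first word does.

Since $f(\varepsilon,y)=1$, the pairs with an empty first word contribute at most $C=1/(1-u-V)$ to $Z_k$, and so do the pairs with an empty second word. We bound the other contributions by Lemma~\ref{lem:rec}, in which all pairs on the right are shorter than the pair on the left. With $g$ and $h$ ranging over large gadgets,
\begin{itemize}
\item the pairs $(bx,by)$ contribute at most $2u^2Z_k$;
\item the pairs $(bx,hy)$ contribute at most $uVZ_k+uQ_k$, and so do the pairs $(gx,by)$;
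\item the pairs $(gx,hy)$ contribute at most $MZ_k+2VQ_k$.
\end{itemize}
Collecting the terms of $Q_k$ and then those of $Z_k-Q_k$, we get
\begin{align*}
Q_k&\leq C+(uV+M)Z_k+(u+2V)Q_k,\\
Z_k&\leq 2C+(2u^2+uV)Z_k+(1+u)Q_k.
\end{align*}
Solving the first inequality for $Q_k$ and inserting the result in the second gives $Z_k\leq C'+\theta Z_k$, where $C'$ does not depend on $k$. Hence $Z\leq C'/(1-\theta)$.
\end{proof}

The next proof uses a weighted form of the Chung--Erd\H{o}s inequality~\cite{CE}.

\begin{lemma}\label{lem:count}
Let $0<\gamma<1$, and let $\mu$ be an admissible weighting with
\[
K:=\sum_g\mu(g)\|g\|^\gamma>1.
\]
Suppose that an NCA labeling scheme labels all trees $T_x$ that have $\mu(x)>0$ and at most $n$ nodes. Then some leaf gets a label of size at least $(2-2\gamma)\log n-O(1)$, where the constant depends only on $\mu$ and $\gamma$.
\end{lemma}
\begin{proof}
Set all but finitely many weights to zero while keeping $K\geq 1$. The weighting is still admissible, so $Z$ is finite by Lemma~\ref{lem:finite}. Let $\Delta$ be the largest number of leaves in a gadget of positive weight. Put $n'=n/(2\Delta)$, and assume that $n'\geq 1$.

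Start with $X=\{\varepsilon\}$. As long as $X$ contains a word $x$ with $\|x\|\leq n'$, replace it by all words $xg$ with $\mu(g)>0$. Each extension at least doubles $\|x\|$, so the process stops. It ends with $n'<\|x\|\leq n/2$ for all $x\in X$, and so all the trees $T_x$ are labeled by the scheme. The sum $\sum_{x\in X}\mu(x)\|x\|^\gamma$ starts at $1$ and never decreases, because $K\geq 1$. It follows that
\[
\sum_{x\in X}\mu(x)\|x\|\geq (n')^{1-\gamma}.
\]

Let $N$ be the number of labels that occur on leaves of these trees. For such a label $\ell$, let $P(\ell)$ be the total weight of the words $x\in X$ for which $\ell$ occurs on a leaf of $T_x$. Labels within a tree are distinct, so $\sum_\ell P(\ell)=\sum_{x\in X}\mu(x)\|x\|$. Lemma~\ref{lem:common} gives $\sum_\ell P(\ell)^2\leq Z$. By the Cauchy--Schwarz inequality,
\[
N\geq\frac{\bigl(\sum_\ell P(\ell)\bigr)^2}{\sum_\ell P(\ell)^2}\geq\frac{(n')^{2-2\gamma}}{Z}.
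\]
Among $N$ distinct binary strings, one has length at least $\lfloor\log N\rfloor$.
\end{proof}

Adding a path above the root of a tree does not change its agreements. The lemma therefore also holds if every tree is padded in this way to exactly $n$ nodes.

\subsection{Lower bounds for trees and binary trees.}
It remains to choose the weights. We use $j$ kinds of large gadgets: both kinds if $j=2$, and only combs if $j=1$. In each kind that is used, the gadget with $16$ leaves has weight $a$, and the gadget with $2^k$ leaves has weight $a(1-r)r^{k-5}$ for every $k\geq 5$. All other large gadgets have weight $0$.

Within one kind, the total weight is $2a$, and the gadgets with at least $2^k$ leaves have total weight $ar^{k-5}$ for $k\geq 5$. For two of these gadgets, $m(g,h)$ is $14$ plus the sum of $2^{k-1}$ over those $k\geq 5$ for which both have at least $2^k$ leaves. When $2r^2<1$ and $2^\gamma r<1$, we thus have
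\begin{equation}\label{eq:weights}
\begin{gathered}
V=2ja,\qquad M=ja^2\Bigl(56+\frac{16}{1-2r^2}\Bigr),\\
K=2^\gamma u+16^\gamma ja\Bigl(1+\frac{2^\gamma(1-r)}{1-2^\gamma r}\Bigr).
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:lower}
Every NCA labeling scheme for trees with $n$ nodes has worst-case label size at least $1.255\log n-O(1)$.
\end{theorem}
\begin{proof}
Take $j=2$, $\gamma=0.3725$, $u=0.38$, $a=0.02345$ and $r=0.65$. Since $2^\gamma>1.294594$, the formulas~\eqref{eq:weights} give $V=0.0938$, $M<0.17512$ and $K>1.0002$. Furthermore, $1-u-2V=0.4324$ and
\[
\theta<0.2888+0.035644+1.38\cdot\frac{0.210764}{0.4324}<0.998.
\]
Lemma~\ref{lem:count} applies, and $2-2\gamma=1.255$.
\end{proof}

\begin{theorem}\label{thm:binary}
Every NCA labeling scheme for binary trees with $n$ nodes has worst-case label size at least $1.19\log n-O(1)$.
\end{theorem}
\begin{proof}
Take $j=1$, so that every layered tree of positive weight is binary. Let $\gamma=0.405$, $u=0.56$, $a=0.01845$ and $r=0.66$. Since $2^\gamma>1.324088$, the formulas~\eqref{eq:weights} give $V=0.0369$, $M<0.06135$ and $K>1.0006$. Furthermore, $1-u-2V=0.3662$ and
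\[
\theta<0.6272+0.020664+1.56\cdot\frac{0.082014}{0.3662}<0.998.
\]
Lemma~\ref{lem:count} applies, and $2-2\gamma=1.19$.
\end{proof}

\section{Upper bound}
Like the scheme of~\cite{GL,KPS}, ours removes a heavy path from the tree and places the remaining subtrees recursively in \emph{slots} of sufficient capacity. The difference lies in nodes with many children. In~\cite{GL,KPS}, a separate slot is reserved for the $i$'th largest child, for every $i$. We reserve at most four slots per node and let each of them be split repeatedly. A split uses a spare slot, and each spare slot serves two different ancestors, although never in the same tree. The decoder learns from the \emph{other} label in the query which ancestor is meant.

Section~\ref{sec:pack} solves the packing problem that arises from the splits, Section~\ref{sec:names} defines the decoder, and Section~\ref{sec:scheme} defines the encoder.

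\subsection{Packings.}\label{sec:pack}
A \emph{bin of volume $W$} is an interval of length $W$. Its \emph{cells} are the bin itself and all intervals obtained from it by repeated halving. A cell is \emph{final} if it reaches the right end of the bin. The \emph{capacity} of a final cell is $3/4$ of its length, and the capacity of any other cell is its length. An \emph{item} is a positive number, also called its size. A \emph{packing} of a finite list of items into some bins gives the items pairwise disjoint cells, each with capacity at least the size of its item.

We fill bins from left to right, offering the items in order of nonincreasing size. The \emph{block} of an item $x$ in a bin of volume $W$ is the least number $\beta\geq x$ of the form $2^iW$ with $i\in\mathbb{Z}$. Note that $x>\beta/2$. The bin \emph{accepts} $x$ if its free length is at least $2\beta$, or if its free length is $\beta$ and $x\leq 3\beta/4$. Otherwise it \emph{rejects} $x$. An accepted item gets the leftmost free interval of length $\beta$. This interval is a cell, because all earlier blocks are multiples of $\beta$, and its capacity is at least $x$. The \emph{content} of a bin is the total size of its items. A bin is \emph{full} if its free length is $0$.

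\begin{lemma}\label{lem:reject}
Suppose that a bin of volume $W$ rejects an item $x\leq 3W/4$ with block $\beta$. Then one of the following holds.
\begin{enumerate}[(a)]
\item The bin is full, and its content exceeds $W/2$.
\item The free length is $\beta$, we have $x>3\beta/4$, the most recently accepted item has block $\beta$, and the content exceeds $W/2-x/3$.
\end{enumerate}
In particular, the bin is not empty.
\end{lemma}
\begin{proof}
Every item exceeds half of its block, which settles the case of a full bin. Suppose that the bin is not full. Since $\beta\leq W$, the free length is a multiple of $\beta$. The rejection then implies that it equals $\beta$ and that $x>3\beta/4$. Hence $\beta<W$, and the occupied length $W-\beta$ is an odd multiple of $\beta$. So the most recently accepted item has block $\beta$. Its size is at least $x$, and the content is at least $(W-2\beta)/2+x>W/2-x/3$.
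\end{proof}

\begin{lemma}\label{lem:packone}
Items of total size at most $1$ can be packed into three bins of volumes $4/3$, $4/9$ and $2/9$.
\end{lemma}
\begin{proof}
Offer each item to the bins in the stated order until it is accepted. Suppose that an item $x$ is rejected by all three. We use Lemma~\ref{lem:reject} to show that $x$ and the contents add up to more than $1$.

If $x\leq 1/6$, the lemma applies to all three bins. Their volumes add up to $2$, so their contents add up to more than $1-x$.

If $1/6<x\leq 1/3$, the second bin has content at least $x$. If the first bin is full, the total exceeds $2/3+2x>1$. If it is not, then $x>1/4$, and the total exceeds $2/3-x/3+2x>1$.

Finally, let $x>1/3$. If the first bin is full, the total exceeds $2/3+x>1$. If it is not, then $x>1/2$, and the total is at least $2x>1$.
\end{proof}

In the next lemma the volumes add up to only $16/9$, so filling half of each bin is not enough. We use instead that an item that fits badly in one bin fits well in another.

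\begin{lemma}\label{lem:packtwo}
Items of total size at most $1$, each of size at most $1/2$, can be packed into three bins $\cA$, $\cB$ and $\cC$ of volumes $8/9$, $2/3$ and $2/9$.
\end{lemma}
\begin{proof}
The \emph{scale} of an item $x$ is the power of two $\lambda\leq 1$ with $\lambda/3<x\leq 2\lambda/3$. The item is \emph{low} if $x\leq 4\lambda/9$ and \emph{high} otherwise. Its block in $\cB$ is $2\lambda/3$. Its block in $\cA$ and in $\cC$ is $4\lambda/9$ if it is low and $8\lambda/9$ if it is high. By Lemma~\ref{lem:reject}, a rejection of $x$ has the following consequences.
\begin{itemize}
\item If $\cA$ rejects $x$ without being full, then $x$ is low and the free length is $4\lambda/9$. The same is true of $\cC$ when $\lambda\leq 1/4$.
\item If $\cB$ rejects $x$ without being full, then $x>\lambda/2$ and the free length is $2\lambda/3$.
\end{itemize}
Offer low items to the bins in the order $\cA,\cB,\cC$ and high items in the order $\cB,\cA,\cC$. The \emph{surplus} of an accepted item is its size minus half of its block, and is always positive. It exceeds a quarter of the block for a low item in $\cA$, and a sixth of the block for a high item in $\cB$.

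Suppose that some item is rejected by all three bins. Stop at the first such item $x$, and let $\lambda$ be its scale. Both $\cA$ and $\cB$ are nonempty, so $3x\leq 1$ and $\lambda\leq 1/2$.

We note that $\cB$ is full if $\lambda=1/2$. Otherwise $x>1/4$, so $x$ is high and $\cA$ is full. No item exceeds $4/9$, as the first such item would have filled $\cB$. So $\cA$ has at least two items and $\cB$ has at least one, and the total size is at least $4x>1$.

Let $\sigma$ be the total surplus and $\varphi$ the total free length. The contents add up to $8/9-\varphi/2+\sigma$. We obtain a contradiction by proving that
\begin{equation}\label{eq:goal}
\sigma+x>1/9+\varphi/2.
\end{equation}

\emph{Step 1.} Let $\sigma_0$ be the total surplus of the items that are high or lie in the left half of $\cA$. We claim that $\sigma_0>1/9$, except possibly when $x$ is high and $\cB$ is not full, in which case $\sigma_0>1/9-\lambda/18$.

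Let $y$ be the first item that was rejected by its first choice of bin, and let $\lambda'$ be its scale. It may be that $y$ is $x$. At the moment of this rejection, $\cA$ contained only low items and $\cB$ only high items. If $y$ is low, the free length of $\cA$ was at most $4/9$. The left half of $\cA$ was then covered by low items, whose surplus exceeds $\frac14\cdot\frac49=\frac19$. If $y$ is high and $\cB$ was full, the surplus in $\cB$ exceeded $\frac16\cdot\frac23=\frac19$.

In the remaining case, $y>\lambda'/2$ and $\cB$ had free length $2\lambda'/3$. The most recent item in $\cB$ had block $2\lambda'/3$ and size at least $y$, and hence surplus greater than $\lambda'/6$. The surplus in $\cB$ therefore exceeded
\[
\frac16\Bigl(\frac23-\frac{4\lambda'}{3}\Bigr)+\frac{\lambda'}{6}=\frac19-\frac{\lambda'}{18}.
\]
If $y$ is the item $x$, this is the exception in the claim. If not, $y$ was accepted by $\cA$ or $\cC$, with surplus greater than $\lambda'/2-4\lambda'/9=\lambda'/18$. The claim follows.

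\emph{Step 2.} Suppose that $x$ is high, so that $\cA$ is full. If $\lambda=1/2$, then $\cB$ is full as well, so $\sigma_0>1/9$ and $\varphi/2\leq 1/9<x$. If $\lambda\leq 1/4$, then $\cC$ is full. In this case either $\cB$ is full, so that $\varphi=0$ and $\sigma_0>1/9$, or $\varphi=2\lambda/3$ and $x>\lambda/2>\varphi/2+\lambda/18$. Each alternative gives~\eqref{eq:goal}.

Suppose instead that $x$ is low. Then $\cB$ is full and $\sigma_0>1/9$. The free length of $\cC$ is at most $4\lambda/9$; for $\lambda=1/2$ this is its whole volume. If $\cA$ is full, then $\varphi/2\leq 2\lambda/9<x$, which gives~\eqref{eq:goal}. Otherwise $\cA$ has free length $4\lambda/9$, and its most recent item has block $4\lambda/9$ and size at least $x$. That item is low and has surplus greater than $\lambda/9$. It lies in the right half of $\cA$, because $\lambda\leq 1/2$, and so it is not counted in $\sigma_0$. Hence
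\[
\sigma+x>\frac19+\frac{\lambda}{9}+\frac{\lambda}{3}=\frac19+\frac{4\lambda}{9}\geq\frac19+\frac{\varphi}{2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:packthree}
Items of total size at most $1$, each of size at most $2/3$, can be packed into four bins of volumes $8/9$, $2/3$, $2/9$ and $1/9$.
\end{lemma}
\begin{proof}
If no item exceeds $1/2$, use Lemma~\ref{lem:packtwo}. Otherwise give the largest item the whole first bin, which is a cell of capacity $2/3$. The other items have total size less than $1/2$, and Lemma~\ref{lem:packone}, scaled by $1/2$, packs them into the other three bins.
\end{proof}

\subsection{Slots, names and the decoder.}\label{sec:names}
A \emph{point} is a dyadic rational $t$ with $0<t\leq 1$. Points will be used as positions on a heavy path, with smaller points nearer the root. The \emph{width} of a point is
\[
\omega(1)=\tfrac12,\qquad \omega(i/2^j)=\tfrac23\cdot 2^{-j}\quad\text{for odd $i$ and $j\geq 1$.}
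\]
We use an infinite alphabet in which each letter $X$ has a \emph{ratio} $\rho(X)$.
\begin{itemize}
\item Three letters \emph{belong} to each point $t$. Their ratios are $\omega(t)$, $\omega(t)/3$ and $\omega(t)/6$. For $t=1$, the first of them is called $B$, so $\rho(B)=1/2$.
\item One more letter, $A$, belongs to the point $1$. It has ratio $2/3$.
\item The \emph{spare} letter $D$ belongs to no point. It has ratio $1/2$.
\end{itemize}
A \emph{slot} is a finite word $w$ over this alphabet, and $\rho(w)$ is the product of the ratios of its letters. When a tree with $n$ nodes is being labeled, the \emph{capacity} of $w$ is $n\rho(w)$. A \emph{name} is a pair $(w,t)$ of a slot and a point. Its \emph{value} is $\rho(w)\omega(t)$, and it lies \emph{under} every prefix of $w$, including $w$ itself. We first use names as labels, and convert them to binary strings at the end.

Each slot $w$ inherits two names, $H(w)$ and $L(w)$. We put $H(\varepsilon)=L(\varepsilon)=(\varepsilon,1)$ and
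\[
H(wX)=\begin{cases}(w,t),&\text{if $X$ belongs to $t$,}\\ H(w),&\text{if $X=D$,}\end{cases}
\qquad
L(wX)=\begin{cases}H(w),&\text{if $X=A$,}\\ L(w),&\text{if $X\neq A$.}\end{cases}
\]

Given two names, the decoder finds the longest common prefix $z$ of their slots. The \emph{symbol} of a name $(w,t)$ is the point $t$ if $w=z$, and otherwise it is the letter that follows $z$ in $w$. The output depends on the two symbols, taken in either order.
\begin{enumerate}[(a)]
\item If the symbols are $A$ and $D$, the output is $H(z)$.
\item If the symbols are $B$ and $D$, the output is $L(z)$.
\item If neither symbol is $D$, then each symbol is a point or belongs to one. The output is $(z,t)$, where $t$ is the minimum of these two points.
\end{enumerate}
No other case will occur. Observe that three names under $AAA$, $AAB$ and $AAD$ give three different pairwise outputs, namely $(AA,1)$, $(A,1)$ and $(\varepsilon,1)$. Three nodes of a tree have at most two different pairwise NCAs, so this decoder is not the NCA function of a tree.

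Let $w$ be a slot and let $X\neq D$ be a letter. The \emph{bin of $wX$} is a bin of volume $\frac43 n\rho(wX)$ whose cells are identified with slots as follows. The whole bin is $wX$. The left and right halves of a final cell $z$ are $zA$ and $zD$. The left and right halves of any other cell $z$ are $zB$ and $zD$.

\begin{lemma}\label{lem:cells}
Let the letter $X$ belong to the point $t$. Every cell in the bin of $wX$ has the same capacity as its slot. If two names lie under disjoint cells of this bin, then they are distinct, and the decoder maps them to $(w,t)$.
\end{lemma}
\begin{proof}
The capacities agree for the whole bin. A final cell of capacity $s$ has length $4s/3$, so its halves have capacities $2s/3=\rho(A)s$ and $s/2=\rho(D)s$. The halves of any other cell of capacity $s$ have capacity $s/2=\rho(B)s=\rho(D)s$. This proves the first statement.

We have $H(wX)=(w,t)$. The definitions of $H$ and $L$ then give, by induction, that $H(z)=(w,t)$ for every final cell $z$ and that $L(z)=(w,t)$ for every other cell $z$. Two disjoint cells lie in different halves of the smallest cell $z$ that contains both. The slots of the two names therefore have longest common prefix $z$ and continue with different letters. Rule~(a) applies if $z$ is final, and rule~(b) applies if it is not. In both cases the output is $(w,t)$.
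\end{proof}

\subsection{The NCA labeling scheme.}\label{sec:scheme}
The next proof cuts off a heavy path at a fixed fraction of the capacity and assigns its nodes to dyadic positions. These two steps are taken from~\cite{GL,KPS} and have earlier forms in~\cite{YCW,HWY}.

\begin{lemma}\label{lem:embed}
Let $w$ be a slot of capacity $s=n\rho(w)$, and let $T$ be a tree with at most $s$ nodes. The nodes of $T$ can be given distinct names under $w$, all of value at least $1/(2n)$, such that the decoder maps the names of any two nodes to the name of their NCA.
\end{lemma}
\begin{proof}
We use induction on the number of nodes of $T$. Let $v_1$ be the root. As long as $v_i$ has a child of size greater than $2s/3$, let $v_{i+1}$ be that child. This gives a path $v_1,\dots,v_k$. The subtrees rooted at children of $v_i$ that are not on the path are said to \emph{hang from} $v_i$.

Put $y_i=\size(v_1)-\size(v_i)$, so that $0=y_1<\dots<y_k<s/3$. For $i<k$, let $t_i$ be a point with the least possible denominator $2^j$ in the open interval $(3y_i/s,\,3y_{i+1}/s)$. The numbers $t_i\pm 2^{-j}$ have smaller denominators and hence lie outside the interval. Its length is therefore at most $2^{1-j}=3\omega(t_i)$, which gives
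\begin{equation}\label{eq:width}
1\leq y_{i+1}-y_i\leq\omega(t_i)\,s.
\end{equation}
Put $t_k=1$. Then $t_1<\dots<t_k$, and we give $v_i$ the name $(w,t_i)$. Its value is $\omega(t_i)s/n$. This is at least $1/(2n)$, by~\eqref{eq:width} if $i<k$ and because $s\geq 1$ if $i=k$.

Regard each hanging subtree as an item whose size is its number of nodes. We pack the subtrees hanging from $v_i$ into the bins of the slots $wX$ for which $X$ belongs to $t_i$. For $i<k$, the items have total size less than $\omega(t_i)s$ by~\eqref{eq:width}, and the volumes are $\omega(t_i)s$ times $4/3$, $4/9$ and $2/9$. So Lemma~\ref{lem:packone} provides a packing. For $i=k$, the items have total size less than $s$, none exceeds $2s/3$, and the volumes are $s$ times $8/9$, $2/3$, $2/9$ and $1/9$. So Lemma~\ref{lem:packthree} provides a packing. By Lemma~\ref{lem:cells}, each hanging subtree now has a slot of sufficient capacity, and we name its nodes under that slot by induction.

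Consider two nodes $p$ and $q$. If they lie in the same hanging subtree, the induction hypothesis applies. If they lie in different subtrees that were packed into the same bin, then these subtrees hang from the same node $v_i$, which is $\nca(p,q)$. By Lemma~\ref{lem:cells}, the names are distinct and the output is $(w,t_i)$.

In all other cases, the longest common prefix of the two slots is $w$. Let $p$ be $v_i$ or lie in a subtree hanging from $v_i$, and define $v_{i'}$ in the same way for $q$. The two symbols are, or belong to, the points $t_i$ and $t_{i'}$, and they differ unless $p=q$. Rule~(c) returns the name of $v_{\min(i,i')}$, which is $\nca(p,q)$.
\end{proof}

\begin{lemma}\label{lem:kraft}
Fewer than $2^{12}n^{2.256}$ names have value at least $1/(2n)$.
\end{lemma}
\begin{proof}
Let $c=2.256$. Then
\[
2^{-c}<0.209352,\quad 3^{-c}<0.083872,\quad 6^{-c}<0.017559,\quad (2/3)^c<0.400626.
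\]
For each $j\geq 1$ there are $2^{j-1}$ points with denominator $2^j$, so
\[
\Omega:=\sum_t\omega(t)^c=2^{-c}+\frac{3^{-c}}{1-2^{1-c}}<0.353637.
\]
Summing over all letters, we get
\[
R:=\sum_X\rho(X)^c=(2/3)^c+2^{-c}+(1+3^{-c}+6^{-c})\,\Omega<0.9995.
\]
The $c$'th powers of the values of all names thus add up to $\Omega/(1-R)<708$. Each name of value at least $1/(2n)$ contributes at least $(2n)^{-c}$ to this sum. The number of such names is therefore less than $708\,(2n)^c<2^{12}n^c$.
\end{proof}

\begin{theorem}\label{thm:upper}
There is an NCA labeling scheme for all rooted trees with worst-case label size at most $2.256\log n+12$.
\end{theorem}
\begin{proof}
List all names in order of nonincreasing value, breaking ties by a fixed rule. Only finitely many names have value above any positive threshold, so the list is well defined and computable. It does not depend on $n$. Represent the $i$'th name by the binary expansion of $i$ without its leading $1$, a string of length $\lfloor\log i\rfloor$.

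Given a tree with $n$ nodes, the encoder applies Lemma~\ref{lem:embed} with $w=\varepsilon$ and outputs the strings that represent the names. By Lemma~\ref{lem:kraft}, these strings have length at most $2.256\log n+12$. The decoder converts its two strings to names, applies the rules in Section~\ref{sec:names}, which do not involve $n$, and converts the result back to a string.
\end{proof}

\end{document}
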